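\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{obs}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\begin{center}
{\Large\bf The exact learning curve of kriging and the cost of sparse grid designs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Computer experiments are usually run on a space-filling design and analyzed by kriging with a separable covariance. This article finds the exact asymptotic error of that procedure. We first take a general covariance with a regular spectrum and independent design points. We give a necessary and sufficient condition for the predictive variance to follow the eigenvalue formula proposed in the literature on learning curves: a damped version of the covariance must have a nearly constant diagonal and a small fourth moment. The condition fails for Mat\'ern covariances in one dimension, but it holds for their products in every dimension $d\ge2$. There, random and Latin hypercube designs have an error asymptotic to an explicit multiple of the lower bound for all designs, and the multiple does not depend on $d$. In contrast, every sparse grid design exceeds the lower bound by a factor exponential in $d$. When the input has many dimensions, no choice of component designs lets sparse grids match space-filling designs in large samples.
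\end{abstract}

\section{Predicting from an experiment}\label{sec:intro}
When a function is costly to evaluate, it is common to run it at a limited number of inputs and predict it elsewhere. The standard predictor is kriging, which models the function as a draw from a Gaussian process (Sacks et al.\ 1989). The experimenter must then choose a design and decide how many runs are needed.

Plumlee (2014) showed that kriging can be computed exactly and very quickly when the covariance is separable and the design is a sparse grid. In his simulations, sparse grids were about as accurate as space-filling designs for smooth functions and less accurate for rough ones. He suggested that optimized sparse grids might close the gap. Convergence rates cannot settle this, because sparse grids already have the optimal rate. One needs the leading constants and their dependence on the dimension.

\subsection{Gaussian process models and prediction error}
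Let $X$ be a compact metric space with a probability measure $\mu$ of full support. Let $Y$ be a centered Gaussian process on $X$ with a continuous covariance of infinite rank,
\[C(x,y)=\sum_{k\ge1}\lambda_k\varphi_k(x)\varphi_k(y),\qquad \lambda_1\ge\lambda_2\ge\cdots>0,\]
where the $\varphi_k$ are orthonormal in $L_2(\mu)$. For a design $\X=\{x_1,\ldots,x_N\}$, the predictive variance and the integrated mean squared prediction error are
\[v(x)=\operatorname{var}\big(Y(x)\mid Y(x_1),\ldots,Y(x_N)\big),\qquad Q(\X)=\int v\,d\mu .\]
Every design, and indeed every set of $N$ linear measurements, has an error of at least
\[B_N=\sum_{k>N}\lambda_k\]
(Micchelli and Wahba 1981). A \emph{random design} consists of independent draws from $\mu$. Its error as a function of $N$ is called the \emph{learning curve}. A widely used heuristic (Sollich 1999) predicts that
\begin{equation}\label{eq:formula}
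Q(\X)\approx N\kappa,\qquad\text{where $\kappa=\kappa_N>0$ solves}\quad \sum_k\frac{\lambda_k}{\lambda_k+\kappa}=N .
\end{equation}

\subsection{Focus of the paper}
After a review of earlier work in section \ref{sec:back}, we prove three results.
\begin{itemize}
\item Section \ref{sec:general} characterizes the covariances, among those with a regular spectrum, for which a random design has $v\approx N\kappa$. The error bound does not involve the dimension or geometry of $X$.
\item Section \ref{sec:space} treats separable covariances on $[0,1]^d$ with $d\ge2$. For random and Latin hypercube designs, $Q/B_N$ converges to an explicit constant that depends only on the smoothness.
\item Section \ref{sec:sparse} shows that $Q/B_N$ is asymptotically at least $\gamma^d$ for every sparse grid design, where $\gamma>1$ depends only on the smoothness.
\end{itemize}
Section \ref{sec:disc} discusses what remains open. The proofs are in the appendices.

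\section{Earlier work on designs and learning curves}\label{sec:back}
\subsection{Designs: known orders but unknown constants}
For separable covariances, the asymptotics of $B_N$ go back to Papageorgiou and Wasilkowski (1990). Sparse grids attain its order (Wo\'zniakowski 1992; Ritter et al.\ 1995), and M\"uller-Gronbach (1998) studied their errors for products of rough covariances. Ritter (2000) surveys this theory, including the exact constants known in one dimension.

More recent work concerns the worst case over a Sobolev ball. Dolbeault et al.\ (2023) obtained the optimal order by subsampling random points, and K\"a{\ss}emodel et al.\ (2026) obtained it explicitly by correcting sparse grids with digital nets. See Krieg and Ullrich (2026) for a survey. These results leave constants unspecified. We know of no exact asymptotics in this setting for random designs, or for the Latin hypercubes of McKay et al.\ (1979), when $d\ge2$.

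\subsection{Learning curves: a general formula but special proofs}
Formula (\ref{eq:formula}) is the noise-free case of an approximation of Sollich (1999) and Sollich and Halees (2002). Related formulas have been derived by methods of statistical physics (Bordelon et al.\ 2020), and they are known to fail in some low-dimensional problems (Tomasini et al.\ 2022). Le Gratiet and Garnier (2015) proved a limit theorem when the noise variance grows in proportion to $N$.

Rigorous results with little or no noise follow the tradition of Marchenko and Pastur (1967). They assume that quadratic forms in the eigenfunctions concentrate (Bai and Zhou 2008; Cheng and Montanari 2024; Misiakiewicz and Saeed 2024). Yaskov (2016) showed that, for the limiting spectrum of a sample covariance matrix, concentration of certain resolvent forms is also necessary. Such conditions have mainly been verified for independent features, or when the input dimension tends to infinity, as for the Fourier features of Nordio et al.\ (2008).

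In fixed dimension, general quadratic forms do not concentrate. For the trigonometric system, the average of $\varphi_{k+e_1}\overline{\varphi_k}$ over any set of frequencies is $e^{2\pi i x^{(1)}}$. The criterion below asks only for two integrals of one deterministic kernel.

\section{The learning curve for a general covariance}\label{sec:general}
For $u>0$, define
\[H_u(x,y)=\sum_k\frac{\lambda_k}{\lambda_k+u}\,\varphi_k(x)\varphi_k(y),\qquad n(u)=\sum_k\frac{\lambda_k}{\lambda_k+u}.\]
Thus $n(\kappa)=N$, and $H:=H_\kappa$ is a soft projection onto about $N$ eigenfunctions. We call the spectrum \emph{regular}, with constants $A\ge1$ and $\beta>0$, if
\begin{equation}\label{eq:R}
\sup_xH_u(x,x)\le A\,n(u)\quad\text{and}\quad n(u)\le AN(\kappa/u)^\beta\qquad\text{for all }u\ge\kappa. \tag{R}
\end{equation}
This holds for all large $N$ if, for example, the eigenfunctions are uniformly bounded and $\lambda_k$ is regularly varying with index below $-1$. The two integrals that matter are
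\[h_N=\int\Big|\frac{H(x,x)}N-1\Big|\,d\mu(x),\qquad q_N=\frac1{N^3}\iint H(x,y)^4\,d\mu(x)\,d\mu(y).\]
The first measures whether some regions are harder to predict than others. The second measures the influence of a single observation. We assess formula (\ref{eq:formula}) by
\[\Delta_N=\E\int\Big|\frac{v(x)}{N\kappa}-1\Big|\,d\mu(x),\]
where the expectation is over the design. In particular, $\E|Q(\X)/(N\kappa)-1|\le\Delta_N$.

\begin{thm}\label{thm:general}
Suppose that (\ref{eq:R}) holds and the design is random.
\begin{enumerate}
\item[(i)] There are $K$ and $N_0$, depending only on $A$ and $\beta$, such that for $N\ge N_0$,
\[\Delta_N\le K\big(h_N+\sqrt{q_N}+1/N\big)^{1/17}.\]
\item[(ii)] Let $N\to\infty$ with $A$ and $\beta$ fixed, allowing $X$, $\mu$ and $C$ to depend on $N$. Then $\Delta_N\to0$ if and only if $h_N\to0$ and $q_N\to0$.
\end{enumerate}
\end{thm}

The proof begins with the whole process observed in white noise, where the conditional covariance is exactly $\kappa H$. It then trades this information for exact point values, one at a time. This path is a characteristic of the differential equation from which Sollich (1999) derived his approximation.

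Two facts make the argument rigorous. First, the drift of the conditional variance is Lipschitz in $L_1(\mu)$, even though the observations have no noise. Second, its fluctuations are governed by the fourth moment of the conditional covariance, and the Schur product theorem bounds this by the fourth moment of $H$.

\section{Space-filling designs with separable covariances}\label{sec:space}
Now let $X=[0,1]^d$ with Lebesgue measure, and suppose that
\begin{equation}\label{eq:S}
C(x,y)=\prod_{i=1}^dC_i(x^{(i)},y^{(i)}),\qquad C_i(s,t)=\frac1{2\pi}\int_{\mathbb R} e^{\mathrm i\omega(s-t)}f_i(\omega)\,d\omega. \tag{S}
\end{equation}
Each $f_i$ is continuous, even and positive, with $f_i(\omega)\sim c_i|\omega|^{-\alpha}$ as $|\omega|\to\infty$ for some $c_i>0$ and a common $\alpha>1$. Mat\'ern covariances of smoothness $\nu$, with arbitrary lengthscales, have $\alpha=2\nu+1$. Under (\ref{eq:S}),
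\begin{equation}\label{eq:BN}
B_N\sim\frac{c_1\cdots c_d}{(\alpha-1)\,\pi^{\alpha d}\,\{(d-1)!\}^\alpha}\;\frac{(\log N)^{\alpha(d-1)}}{N^{\alpha-1}} .
\end{equation}
A \emph{Latin hypercube design} has $x_m^{(i)}=(\pi_i(m)-U_{im})/N$. The $\pi_i$ are uniform random permutations, the $U_{im}$ are uniform on $(0,1)$, and all are independent.

\begin{thm}\label{thm:space}
Assume (\ref{eq:S}) with $d\ge2$. For both random and Latin hypercube designs, $\Delta_N\to0$, and
\[\frac{Q(\X)}{B_N}\longrightarrow\rho_\alpha:=(\alpha-1)\left(\frac{\pi}{\alpha\sin(\pi/\alpha)}\right)^{\alpha}\qquad\text{in mean}.\]
\end{thm}

The limit depends on neither the dimension nor the lengthscales. The predictive variance is also asymptotically flat over the cube, in the $L_1$ sense.

By (\ref{eq:BN}), a factor $r$ in error corresponds to a factor $r^{1/(\alpha-1)}$ in sample size. Table \ref{tab} lists both. For $\nu=5/2$, no design can asymptotically save more than $32\%$ of the runs used by a Latin hypercube, in any dimension $d\ge2$. The possible saving tends to zero as $\nu\to\infty$.

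\begin{table}[h]
\centering
\caption{Random and Latin hypercube designs relative to the lower bound $B_N$, for products of Mat\'ern covariances with $d\ge2$.}\label{tab}
\begin{tabular}{|l|c|c|c|}\hline
Smoothness $\nu$ & $1/2$ & $3/2$ & $5/2$\\ \hline
Ratio of errors, $\rho_\alpha$ & $\pi^2/4\approx2.47$ & $4.57$ & $6.59$\\
Ratio of sample sizes, $\rho_\alpha^{1/(\alpha-1)}$ & $2.47$ & $1.66$ & $1.46$\\ \hline
\end{tabular}
\end{table}

\begin{obs}
The restriction $d\ge2$ is necessary. For the exponential covariance on $[0,1]$, the gap formula (\ref{eq:gap}) shows that a random design has $\E Q/B_N\to\pi^2/3$ rather than $\pi^2/4$. In one dimension, a prediction rests on a few neighbors. For $d\ge2$, it draws on about $(\log N)^{d-1}$ shapes of neighborhood, and $q_N=O\{(\log N)^{-2(d-1)}\}$.
\end{obs}

\section{Sparse grid designs}\label{sec:sparse}
For each coordinate $i$, choose distinct points $\xi_{i,1},\xi_{i,2},\ldots$ in $[0,1]$. Let $I\subset\mathbb N^d$ be finite and downward closed, meaning that $k\in I$ and $k'\le k$ imply $k'\in I$. We call
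\[\X=\{(\xi_{1,k_1},\ldots,\xi_{d,k_d}):k\in I\}\]
a \emph{sparse grid design}. This class contains the designs of Plumlee (2014) with arbitrary nested component designs, their anisotropic versions, and all full lattices. Let $Q_N^{\rm SG}$ be the infimum of $Q(\X)$ over sparse grid designs with at most $N$ points.

\begin{thm}\label{thm:sparse}
For each $\alpha>1$ there is $\gamma_\alpha>1$ such that, for every $d\ge1$ and every covariance satisfying (\ref{eq:S}),
\[\liminf_{N\to\infty}\frac{Q_N^{\rm SG}}{B_N}\ge\gamma_\alpha^{\,d}.\]
For products of exponential covariances $e^{-\theta_i|s-t|}$, the constant can be taken to be $\pi^2/6$.
\end{thm}

A sparse grid pays for the use of point values once in every coordinate, whereas a space-filling design pays once in total. By theorems \ref{thm:space} and \ref{thm:sparse}, the best sparse grid asymptotically needs at least $(\gamma_\alpha^d/\rho_\alpha)^{1/(\alpha-1)}$ times as many runs as a Latin hypercube.

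For exponential covariances this factor is $\frac23(\pi^2/6)^{d-1}$. It exceeds one for every $d\ge2$, and it exceeds $58$ for $d=10$. This agrees with the weakness on rough functions that Plumlee (2014) observed. The theorems also show that, at any finite smoothness, a gap appears once the dimension is large enough.

\section{Discussion}\label{sec:disc}
The speed of sparse grid kriging has a statistical price that grows exponentially with the dimension, and optimizing the component designs does not remove it. Sparse grids can still be preferable when runs are cheap compared with matrix computations.

Theorems \ref{thm:space} and \ref{thm:sparse} are large-sample statements for fixed $d$, and the errors in their proofs can decay as slowly as a power of $\log N$. At practical sample sizes, $N\kappa$ is the more natural approximation, since it avoids the expansion (\ref{eq:BN}). We have made no attempt to optimize the exponent $1/17$ or the general constant $\gamma_\alpha$.

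Two questions remain. We have not found the best constant over all designs, which lies between $1$ and $\rho_\alpha$. We also do not know a design that attains $\rho_\alpha$ under (\ref{eq:S}) and allows exact kriging in nearly linear time.

\appendix
\section*{Appendices}
We identify a continuous positive semidefinite kernel $S$ with its operator on $L_2(\mu)$. The order $\preceq$ means the same for kernels and operators, because $\mu$ has full support. We write $S^p(x,y)$ for the kernel of an operator power and $S(x,y)^p$ for a pointwise power. The symbol $\|\cdot\|$ is the $L_2$ norm or the operator norm, and $\HH$ is the reproducing kernel Hilbert space of $C$. In appendices \ref{app:cond}--\ref{app:nec}, $K$ denotes constants depending only on $A$ and $\beta$, and $N\ge N_0(A,\beta)$.

\section{Conditional covariances}\label{app:cond}
Conditioning a covariance $S$ on the value at $y$ gives
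\[S^{[y]}=S-w_y\otimes w_y,\qquad w_y=S(\cdot,y)/S(y,y)^{1/2}.\]
Here and below, quotients with denominator $S(y,y)=0$ are zero.

\begin{lem}\label{lem:basic}
(a) We have $\|w_y\|^2\le\|S\|$, and for every integer $p\ge1$,
\[\|w_y\|^{2p}\le\frac{S^{p+1}(y,y)}{S(y,y)}\le\tr S^p-\tr (S^{[y]})^p .\]
(b) If $0\preceq S\preceq S'$, then $\iint S(x,y)^4\le\iint S'(x,y)^4$.
\end{lem}
\begin{proof}
(a) Let $(\sigma_i,\psi_i)$ be the eigenpairs of $S$. The numbers $\tau_i=\sigma_i\psi_i(y)^2/S(y,y)$ sum to one, and
\[\|w_y\|^2=\sum_i\tau_i\sigma_i,\qquad \langle w_y,S^{p-1}w_y\rangle=\sum_i\tau_i\sigma_i^p=\frac{S^{p+1}(y,y)}{S(y,y)}.\]
This gives the first two inequalities. The third is an equality for $p=1$. For $p\ge2$ and a unit eigenvector $e$ of $S^{[y]}$, Jensen's inequality gives $\langle e,S^{p-1}e\rangle\ge\langle e,Se\rangle^{p-1}\ge\langle e,S^{[y]}e\rangle^{p-1}$. Hence
\[\tr(S^{[y]})^p\le\tr(S^{p-1}S^{[y]})=\tr S^p-\langle w_y,S^{p-1}w_y\rangle.\]

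(b) By the Schur product theorem, the kernels $S(x,y)^2$ and $S'(x,y)^2$ are positive semidefinite and ordered. So their Hilbert--Schmidt norms are ordered.
\end{proof}

Let $R_m$ be the covariance of $Y$ given $Y(x_1),\ldots,Y(x_m)$. For $t\ge0$, put
\[S_{m,t}=R_m(I+tR_m)^{-1}.\]
This is the conditional covariance when, in addition, every coefficient $\langle Y,\varphi_k\rangle$ is observed with independent Gaussian noise of variance $1/t$. The order of conditioning is irrelevant, so $S_{m+1,t}=(S_{m,t})^{[x_{m+1}]}$. Moreover, $S_{m,t}$ decreases in $m$ and $t$, $\|S_{m,t}\|\le1/t$, and $S_{0,1/u}=uH_u$. Comparing eigenvalues at $m=0$ gives
\begin{equation}\label{eq:dom}
S_{m,t}\preceq(\kappa/\varepsilon)H\qquad\text{if }0<\varepsilon\le1\text{ and }t\ge\varepsilon/\kappa .
\end{equation}

To cover Latin hypercubes, we allow dependent points. A \emph{sequential design} consists of a filtration $(\F_m)$ and $\F_m$-measurable points $x_m$ and $y_m$, where $y_{m+1}$ has law $\mu$ and is independent of $\F_m$. The process is observed at the $x_m$, and the $y_m$ serve only for comparison. Let $\mu_m$ be the law of $x_{m+1}$ given $\F_m$. We assume that, almost surely,
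\begin{equation}\label{eq:D}
\|f\|^2\le A\int f^2d\mu_m+A\kappa\|f\|_\HH^2\qquad\text{for all }f\in\HH\text{ and }m<N/2. \tag{D}
\end{equation}
We also define
\[D(x,y)^2=\frac{H(x,x)-2H(x,y)+H(y,y)}N,\qquad\omega_N=\frac1N\sum_{m=1}^N\E\min\{1,D(x_m,y_m)\}.\]
A random design satisfies (\ref{eq:D}), and it has $\omega_N=0$ with $y_m=x_m$.

The next lemma excludes large outlying eigenvalues of $R_m$. Its use of trace decrements resembles the analysis of randomly pivoted Cholesky factorization by Chen et al.\ (2025).

\begin{lem}\label{lem:mom}
Under (\ref{eq:R}) and (\ref{eq:D}), $\E\tr R_m^{\,q}\le KN\kappa^q$ for $m\ge N/2$ and $q=1,2,3,4$.
\end{lem}
\begin{proof}
Fix $u\ge\kappa$ and write $T_m=S_{m,1/u}$. By (\ref{eq:R}), $T_m(y,y)\le Au\,n(u)$. An eigenpair $(\sigma,\psi)$ of $T_m$ satisfies $\sigma\psi\otimes\psi\preceq C$, so $\sigma\|\psi\|_\HH^2\le1$. Apply (\ref{eq:D}) to each eigenfunction and then use lemma \ref{lem:basic}(a). For $m<N/2$ and $p\ge1$, this gives
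\begin{align*}
\tr T_m^{p+1}&\le A\int T_m^{p+1}(y,y)\,d\mu_m(y)+A\kappa\tr T_m^p\\
&\le A^2u\,n(u)\,\E\big(\tr T_m^p-\tr T_{m+1}^p\mid\F_m\big)+A\kappa\tr T_m^p .
\end{align*}
Choose an integer $P$ with $\beta(P+1)\ge5$, and let $b=\lfloor N/(2P)\rfloor$. Sum the inequality over $(p-1)b\le m<pb$. The traces decrease in $m$, and $\kappa\le u\,n(u)/N$ because $u\,n(u)$ is increasing. Therefore
\[\E\tr T_{pb}^{p+1}\le K\frac{u\,n(u)}N\,\E\tr T_{(p-1)b}^p,\qquad p=1,\ldots,P.\]
Since $\tr T_0=u\,n(u)$, it follows that for $m\ge N/2$,
\[\E\tr T_m^{P+1}\le KNu^{P+1}\{n(u)/N\}^{P+1}\le KNu^{P+1}(\kappa/u)^5.\]

Each eigenvalue $r\ge u$ of $R_m$ gives an eigenvalue of $T_m$ that is at least $u/2$. So the expected number of them is at most $KN(\kappa/u)^5$. Summing over $u=2^l\kappa$ bounds the contribution of the eigenvalues $r\ge\kappa$. The others satisfy $r^q\le2\kappa^{q-1}r/(1+r/\kappa)$, so they contribute at most $2\kappa^{q-1}\tr S_{0,1/\kappa}=2N\kappa^q$.
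\end{proof}

\section{Proof of theorem \ref{thm:general}(i)}\label{app:suff}
We prove a more general statement.

\begin{prop}\label{prop}
Under (\ref{eq:R}) and (\ref{eq:D}), $\Delta_N\le K(h_N+\sqrt{q_N}+\omega_N+1/N)^{1/17}$.
\end{prop}
\begin{proof}
\emph{The interpolation.} Put $\delta=1/(N\kappa)$ and $t_m=(N-m)\delta$, and define
\[S_m=S_{m,t_m},\quad S_m'=S_{m,t_{m+1}},\quad z_m(x)=\delta S_m(x,x),\quad z_m'(x)=\delta S_m'(x,x).\]
Let $a_m=\E\|z_m-1\|_1$. Then $a_0=h_N$ and $a_N=\Delta_N$.

Let $w_y$ be formed from $S_m'$, and put $g_y=\delta w_y^2$. Then $z_{m+1}=z_m'-g_{x_{m+1}}$. The resolvent identity gives
\[S_m'-S_m=\delta S_mS_m'=\delta S_m'^{\,2}-\delta^2S_mS_m'^{\,2}.\]
Also $\delta^2S_m'^{\,2}(x,x)=\int g_y(x)z_m'(y)\,d\mu(y)$. Writing $r_m(x)=\delta^3(S_mS_m'^{\,2})(x,x)\ge0$, we obtain
\begin{equation}\label{eq:step}
z_{m+1}-z_m=\int g_y\,\{z_m'(y)-1\}\,d\mu(y)+\Big[\int g_y\,d\mu(y)-g_{x_{m+1}}\Big]-r_m .
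\end{equation}

Fix $\varepsilon\in[1/N,1/4]$ and let $M=\lfloor(1-\varepsilon)N\rfloor$. Then $M\ge N/2$ and $\varepsilon N\le N-M\le2\varepsilon N$. For $m<M$, (\ref{eq:dom}) gives $S_m\preceq S_m'\preceq(\kappa/\varepsilon)H$, so $\delta\tr S_m\le1/\varepsilon$. Hence, for $m<M$,
\begin{equation}\label{eq:small}
\|g_y\|_1\le\delta\|S_m'\|\le\frac1{N-m-1}\le\frac1{\varepsilon N},\qquad\|z_m'-z_m\|_1\le\frac1{\varepsilon^2N},\qquad\|r_m\|_1\le\frac1{\varepsilon^3N^2}.
\end{equation}
In particular, the first term in (\ref{eq:step}) has $L_1$ norm at most $\|z_m'-1\|_1/(N-m-1)$.

\emph{The bracket in (\ref{eq:step}).} Let $\Gamma=\{y:z_m'(y)\ge1/2\}$, so that $\mu(\Gamma^c)\le2\|z_m'-1\|_1$. The bracket is the sum of
\begin{align*}
U_m&=\int_\Gamma g_y\,d\mu(y)-g_{y_{m+1}}1_\Gamma(y_{m+1}),\\
V_m&=\int_{\Gamma^c}g_y\,d\mu(y)-g_{x_{m+1}}1_{\Gamma^c}(y_{m+1}),\\
W_m&=(g_{y_{m+1}}-g_{x_{m+1}})1_\Gamma(y_{m+1}).
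\end{align*}

The $U_m$ are martingale differences in $L_2(\mu)$. For $y\in\Gamma$ we have $g_y(x)\le2\delta^2S_m'(x,y)^2$. So lemma \ref{lem:basic}(b) gives
\[\E\|U_m\|^2\le4\delta^4(\kappa/\varepsilon)^4N^3q_N=\frac{4q_N}{\varepsilon^4N}.\]
Every partial sum of the $U_m$ therefore has expected $L_1$ norm at most $2\varepsilon^{-2}\sqrt{q_N}$.

By (\ref{eq:small}), $\E\|V_m\|_1\le4\,\E\|z_m'-1\|_1/(N-m-1)$.

For $W_m$, let $(\sigma_i,\psi_i)$ be the eigenpairs of $S_m'$ and put $e_y=\sum_i\sqrt{\sigma_i}\,\psi_i(y)\psi_i$. Then $w_y=S_m'^{\,1/2}e_y/\|e_y\|$. For $y\in\Gamma$ we have $\|e_y\|^2\ge N\kappa/2$, and for all $x$ we have $\|e_y-e_x\|^2\le N\kappa D(x,y)^2/\varepsilon$. So the normalized vectors differ by at most $2\sqrt{2/\varepsilon}\,D(x,y)$. Since $\|g_y-g_x\|_1\le\delta\|w_y-w_x\|\,\|w_y+w_x\|$, we get
\[\|W_m\|_1\le6\varepsilon^{-3/2}N^{-1}\min\{1,D(x_{m+1},y_{m+1})\}.\]

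\emph{Summation.} Put $\zeta=h_N+\sqrt{q_N}+\omega_N+1/N$. Summing (\ref{eq:step}) and using the bounds above gives
\[a_m\le6\varepsilon^{-3}\zeta+\sum_{l<m}\frac{5a_l}{N-l-1},\qquad m\le M.\]
We have
\begin{equation}\label{eq:prod}
\prod_{l<M}\Big(1+\frac1{N-l-1}\Big)=\frac N{N-M}\le\frac1\varepsilon .
\end{equation}
The discrete Gronwall inequality now yields $a_M\le6\varepsilon^{-8}\zeta$.

\emph{The last observations.} The operators $R_M-S_M$ and $R_M-R_N$ are positive semidefinite, so the $L_1$ norms of their diagonals equal their traces. The first trace is at most $t_M\tr R_M^2$, where $t_M\le2\varepsilon/\kappa$. The second operator has rank at most $2\varepsilon N$ and is dominated by $R_M$, so its trace is at most $(2\varepsilon N\tr R_M^2)^{1/2}$. Lemma \ref{lem:mom} gives
\[\Delta_N\le6\varepsilon^{-8}\zeta+K\sqrt\varepsilon.\]
Take $\varepsilon=\zeta^{2/17}$, which is at least $1/N$. If this value exceeds $1/4$, use instead $\Delta_N\le1+\delta\,\E\tr R_N\le K$.
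\end{proof}

\section{Proof of theorem \ref{thm:general}(ii)}\label{app:nec}
Sufficiency follows from part (i). Suppose that $\Delta_N\to0$, and keep the notation of appendix \ref{app:suff} with $\varepsilon$ fixed.

\emph{Running the interpolation backward.} For a random design, the bracket in (\ref{eq:step}) has conditional mean zero. So
\begin{equation}\label{eq:back}
a_m\le a_{m+1}+\E\int\|g_y\|_1\,|z_m'(y)-1|\,d\mu(y)+\E\|r_m\|_1 .
\end{equation}
We also have $\E\|z_m'-1\|_1\le a_{m+1}+b_m$, where $b_m=\E\int\|g_y\|_1\,d\mu(y)$.

First consider $M\le m<N$, and put
\[J_m=\E\int\|g_y\|_1^3\,\{1+z_m'(y)\}\,d\mu(y).\]
Lemma \ref{lem:basic}(a) with $p=3$ gives
\[J_m\le\delta^3\,\E(\tr S_m'^{\,3}-\tr S_{m+1}^3)+\delta^4\,\E\tr R_m^4.\]
Differentiation in $t$ gives $\tr S_m'^{\,3}-\tr S_m^3\le3\delta\tr R_m^4$. So the sum over $m$ telescopes, and lemma \ref{lem:mom} shows that $\sum_{m\ge M}J_m\le K/N^2$. The same lemma gives $\E\|r_m\|_1\le\delta^3\,\E\tr R_m^3\le K/N^2$.

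Now use the inequality $\|g_y\|_1\le(\varepsilon N)^{-1}+(\varepsilon N)^2\|g_y\|_1^3$. It shows that $\sum_{m\ge M}b_m\le K$, and it turns (\ref{eq:back}) into
\[a_m\le\Big(1+\frac1{\varepsilon N}\Big)a_{m+1}+\frac{b_m}{\varepsilon N}+(\varepsilon N)^2J_m+\frac K{N^2}.\]
There are at most $2\varepsilon N$ such steps, so $a_M\le K\{\Delta_N+\varepsilon^2+(\varepsilon N)^{-1}\}$.

For $m<M$, combining (\ref{eq:back}) with (\ref{eq:small}) and (\ref{eq:prod}) gives $a_m\le\varepsilon^{-1}(a_M+2\varepsilon^{-3}/N)$. Let $N\to\infty$ and then $\varepsilon\to0$. We conclude that
\[\max_{m\le N/2}a_m\to0.\]
In particular, $h_N=a_0\to0$.

\emph{The fourth moment.} Fix $\theta\in(0,1)$, and put $c=\theta^2/10$ and $m=\lfloor cN\rfloor$. The set $G=\{x:|H(x,x)/N-1|\le c\}$ has $\mu(G^c)\to0$. For $x\in G$, let
\[G_x=\{y\in G:|H(x,y)|\ge\theta N\}.\]
Since $H^2\preceq H$, we have $\int H(x,y)^2d\mu(y)\le AN$, and hence $N\mu(G_x)\le A/\theta^2$.

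Suppose that $x_i\in G_x$ for some $i\le m$. Conditional variances are monotone in the covariance, so (\ref{eq:dom}) gives
\[z_m(x)\le\frac{H^{[x_i]}(x,x)}{(1-c)N}\le\frac{1+c-\theta^2/(1+c)}{1-c}\le1-7c .\]
It follows that
\[a_m\ge7c\int_G\big[1-\{1-\mu(G_x)\}^m\big]\,d\mu(x).\]
Because $N\mu(G_x)$ is bounded and $a_m\to0$, we get $N\int_G\mu(G_x)\,d\mu(x)\to0$.

Split the integral defining $q_N$ into the pairs with $|H(x,y)|<\theta N$, the pairs with a point outside $G$, and the rest. Using $|H(x,y)|\le AN$ and $\tr H^2\le N$, we find
\[q_N\le\theta^2+2A^3\mu(G^c)+A^4N\int_G\mu(G_x)\,d\mu(x).\]
So $\limsup q_N\le\theta^2$, and $\theta$ was arbitrary. \qed

\section{Proof of theorem \ref{thm:space}}\label{app:space}
In this appendix, constants may depend on $d$ and $C$, but not on $N$. We use two standard facts about the factors in (\ref{eq:S}). The space $\HH_i$ of $C_i$ is the Sobolev space $W_2^{\alpha/2}(0,1)$, with an equivalent norm. The eigenvalues of $C_i$ on $[0,1]$ satisfy $\lambda_{i,k}\sim c_i(\pi k)^{-\alpha}$ (Widom 1963).

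\subsection*{Eigenvalues}
The number of $k\in\mathbb N^d$ with $k_1\cdots k_d\le T$ is asymptotic to $T(\log T)^{d-1}/(d-1)!$. Those with some bounded coordinate form a negligible fraction. So the number $L(u)$ of eigenvalues of $C$ above $u$ satisfies, as $u\to0$,
\begin{equation}\label{eq:count}
L(u)\sim\frac{T_u(\log T_u)^{d-1}}{(d-1)!},\qquad T_u=\pi^{-d}(c_1\cdots c_d/u)^{1/\alpha}.
\end{equation}
Thus $\lambda_N$ is regularly varying with index $-\alpha$, and $B_N\sim N\lambda_N/(\alpha-1)$. This is (\ref{eq:BN}). By dominated convergence,
\begin{equation}\label{eq:nu}
n(u)=\int_0^\infty\frac{L(ut)}{(1+t)^2}\,dt\sim b\,L(u),\qquad b=\int_0^\infty\frac{t^{-1/\alpha}}{(1+t)^2}\,dt=\frac\pi{\alpha\sin(\pi/\alpha)} .
\end{equation}
Hence $\kappa\sim b^\alpha\lambda_N$ and $N\kappa/B_N\to\rho_\alpha$. It remains to show that $\Delta_N\to0$.

Put $T=\kappa^{-1/\alpha}$, so that $N\asymp T(\log T)^{d-1}$. The second part of (\ref{eq:R}) holds with $\beta=1/\alpha$, by (\ref{eq:count}), (\ref{eq:nu}) and the bound $n(u)\le\tr C/u$.

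\subsection*{Dyadic blocks}
Let $P_{i,j}$ be the projection onto the eigenfunctions of $C_i$ with indices in $[2^j,2^{j+1})$. A function $f$ in its range has $\|f\|_{\HH_i}\lesssim2^{j\alpha/2}\|f\|$. Fix $0<s<\min(\alpha-1,1)$. The Gagliardo--Nirenberg and Sobolev inequalities give $\|f\|_\infty^2\lesssim2^j\|f\|^2$ and $|f(x)-f(y)|^2\lesssim2^{j(1+s)}|x-y|^s\|f\|^2$. Equivalently,
\begin{equation}\label{eq:block}
P_{i,j}(x,x)\lesssim2^j,\qquad\|P_{i,j}(\cdot,x)-P_{i,j}(\cdot,y)\|^2\lesssim2^{j(1+s)}|x-y|^s .
\end{equation}

For $j\in\mathbb N_0^d$, let $|j|=\sum_ij_i$, $P_j=\bigotimes_iP_{i,j_i}$ and $p_j(u)=\min(1,2^{-\alpha|j|}/u)$. Then
\[H_u\preceq K\sum_jp_j(u)P_j,\qquad n(u)\asymp\sum_jp_j(u)2^{|j|}.\]
With (\ref{eq:block}), this proves the first part of (\ref{eq:R}). Write $p_j=p_j(\kappa)$. Summing over the levels $|j|$ gives
\begin{equation}\label{eq:sum}
\sum_jp_j^{\,l}\,2^{a|j|}\lesssim T^a(\log T)^{d-1}\qquad\text{for }0<a<l\alpha .
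\end{equation}

\subsection*{The diagonal}
The number $\kappa H(x,x)$ is the minimum of $\E\{Y(x)-\int gY\}^2+\kappa\|g\|^2$ over $g\in L_2([0,1]^d)$. Extend $Y$ to a stationary process on $\mathbb R^d$, with spectral density $f=\bigotimes_if_i$, and allow all $g\in L_2(\mathbb R^d)$. Plancherel's theorem then gives
\[H(x,x)\ge(2\pi)^{-d}\int_{\mathbb R^d}\frac{f}{f+\kappa}\,d\omega .\]
The substitution $|\omega_i|=\pi k_i$ shows that $(2\pi)^{-d}\operatorname{vol}\{f>u\}$ has the asymptotics (\ref{eq:count}). As in (\ref{eq:nu}), the right side above is therefore asymptotic to $n(\kappa)=N$. Since $H(x,x)$ has mean $N$, we get $h_N\to0$.

\subsection*{The fourth moment}
Take integers $j\le k\le l\le m$. Bound the first two kernels below uniformly, by (\ref{eq:block}), and the last two in $L_2$. This gives
\[\iint|P_{i,j}(x,y)P_{i,k}(x,y)P_{i,l}(x,y)P_{i,m}(x,y)|\lesssim2^{j+k+(l+m)/2}\le2^{3(j+k+l+m)/4}\,2^{-(m-j)/4}.\]
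Let $\tilde p_j=p_j2^{3|j|/4}$. By lemma \ref{lem:basic}(b),
\[N^3q_N\lesssim\sum_{j^1,\ldots,j^4}\tilde p_{j^1}\tilde p_{j^2}\tilde p_{j^3}\tilde p_{j^4}\prod_{i=1}^d2^{-(\max_aj^a_i-\min_aj^a_i)/4}.\]
For any one multi-index fixed, the last product has a bounded sum over the other three. The inequality of arithmetic and geometric means and (\ref{eq:sum}) give
\[N^3q_N\lesssim\sum_j\tilde p_j^{\,4}\lesssim T^3(\log T)^{d-1}.\]
So $q_N\lesssim(\log N)^{-2(d-1)}\to0$. Theorem \ref{thm:general} now proves the claim for random designs.

\subsection*{Latin hypercubes}
Each coordinate is divided into $N$ strata of length $1/N$. Given the first $m$ points, the next has independent coordinates, each uniform on the union $G_{i,m}$ of the unused strata. These strata form a uniformly random subset of size $N-m$. We check the hypotheses of proposition \ref{prop}.

\emph{The coupling.} Group consecutive strata into bins of between $k$ and $2k$ strata, where $k=\lceil\sqrt{\log N}\rceil$. The number of unused strata in a bin is hypergeometric, with variance at most its mean. So the distribution of the bin of $x_{m+1}^{(i)}$, given the past, is at expected total variation distance at most $[2N/\{k(N-m)\}]^{1/2}$ from that of a uniform point. The average of this bound over $m$ is $O(k^{-1/2})$.

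Given the past, couple $x_{m+1}$ with a uniform $y_{m+1}$ by a maximal coupling of the bins in each coordinate. If $x$ and $y$ share all their bins, then (\ref{eq:block}) and (\ref{eq:sum}) give
\[D(x,y)^2\lesssim N^{-1}\sum_jp_j2^{|j|(1+s)}(k/N)^s\lesssim(Tk/N)^s.\]
This tends to zero because $d\ge2$. Hence $\omega_N\to0$.

\emph{Condition (\ref{eq:D}).} Now use bins of between $\ell$ and $2\ell$ strata, where $\ell=\lceil8(\alpha+1)\log N\rceil$. Call time $m$ \emph{good} if at least a quarter of every bin is unused, in every coordinate. By Hoeffding's (1963) inequality for sampling without replacement, all times $m<N/2$ are good except with probability $dNe^{-\ell/8}\le dN^{-\alpha}$.

Let $m$ be good, let $J$ be a bin, and put $h=2\ell/N$. Average the inequality $f(x)^2\le2f(y)^2+2\{f(x)-f(y)\}^2$ over $y\in G_{i,m}\cap J$, and integrate over $x\in J$. This gives
\[\int_Jf^2\le8\int_{G_{i,m}\cap J}f^2+8h\int_J\int_J\frac{\{f(x)-f(y)\}^2}{(x-y)^2}\,dx\,dy .\]
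Summed over the bins, the last term is at most a constant times $h\|f\|^2_{W_2^{1/2}}$. By interpolation and Young's inequality, it is at most $\frac12\|f\|^2+Kh^\alpha\|f\|_{\HH_i}^2$. Therefore
\[\|f\|^2\le16\int_{G_{i,m}}f^2+Kh^\alpha\|f\|_{\HH_i}^2 .\]
These are inequalities between nonnegative bounded quadratic forms on the spaces $\HH_i$, so we may take their tensor product. Every resulting term except the first is at most $Kh^\alpha\|f\|_\HH^2$. The density of $\mu_m$ is at least one on $\prod_iG_{i,m}$, and $h^\alpha\asymp(\log N/N)^\alpha\lesssim\kappa$ because $d\ge2$. So (\ref{eq:D}) holds at good times, with a constant independent of $N$.

Finally, modify the design by switching to $x_l=y_l$ for all later points at the first time $m<N/2$ that is not good. The modified design satisfies (\ref{eq:D}) and has $\omega_N\to0$, so it has $\Delta_N\to0$ by proposition \ref{prop}. The modification changes $\Delta_N$ by at most $dN^{-\alpha}\{1+\tr C/(N\kappa)\}$. This tends to zero, since $N\kappa\gtrsim N^{1-\alpha}$. \qed

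\section{Proof of theorem \ref{thm:sparse}}\label{app:sparse}
\subsection*{One dimension}
We first show that, for $d=1$, every design with at most $k$ points has
\begin{equation}\label{eq:oned}
Q\ge\{\gamma_\alpha-o(1)\}B_k
\end{equation}
for some $\gamma_\alpha>1$, uniformly in the design. Write $c=c_1$, and let $R$ be the conditional covariance.

We have $\langle\varphi_l,R\varphi_l\rangle=\lambda_l(1-\tau_l)$, where the $\tau_l$ are the diagonal entries of an orthogonal projection on $\HH$ of rank at most $k$. So $0\le\tau_l\le1$ and $\sum_l\tau_l\le k$. Let $\Pi$ project onto the eigenfunctions with $\lambda_l\ge2\lambda_k$. Then
\begin{equation}\label{eq:excess}
Q-B_k=\sum_{l\le k}\lambda_l(1-\tau_l)-\sum_{l>k}\lambda_l\tau_l\ge\sum_{l\le k}(\lambda_l-\lambda_k)(1-\tau_l)\ge\tfrac12\tr(\Pi R).
\end{equation}

We now use complex scalars. Let $\mathcal T_m$ be the span of $e^{2\pi\mathrm ilx}$ for $|l|\le m$, and let $P_V$ denote the $L_2$ projection onto a subspace $V$. Extend $f\in\mathcal T_m$ to $\mathbb R$ by multiplying it by a fixed smooth cutoff. Bernstein's inequality and the bound $1/f_1(\omega)\le2|\omega|^\alpha/c+O(1)$ give, for large $m$,
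\begin{equation}\label{eq:bern}
\|f\|_\HH^2\le K_\alpha c^{-1}m^\alpha\|f\|^2,\qquad f\in\mathcal T_m,
\end{equation}
where $K_\alpha$ depends only on $\alpha$.

Choose $\theta=\theta(\alpha)\le1/2$ with $2K_\alpha(\theta/\pi)^\alpha<1/16$, and let $m=\lfloor\theta k\rfloor$. For large $k$ and $f\in\mathcal T_m$,
\begin{equation}\label{eq:low}
\|(I-\Pi)f\|^2\le2\lambda_k\|f\|_\HH^2\le\|f\|^2/16 .
\end{equation}

The functions in $\mathcal T_k$ that vanish on the design form a space $V_0$ of dimension at least $k+1$. Cover the frequencies $-k,\ldots,k$ by at most $2(2k+1)/(2m+1)$ windows of $2m+1$ consecutive integers. On one of these windows, the diagonal of $P_{V_0}$ in the Fourier basis sums to at least $(2m+1)/4$. Multiply $V_0$ by the exponential that moves this window to $-m,\ldots,m$. The result is a space $V\subset\mathcal T_{3k}$ that still vanishes on the design, and
\[\|P_VP_{\mathcal T_m}\|_{\rm HS}\ge\tfrac12\sqrt{2m+1}.\]
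By (\ref{eq:low}),
\[\|P_V\Pi\|_{\rm HS}\ge\|P_V\Pi P_{\mathcal T_m}\|_{\rm HS}\ge\tfrac14\sqrt{2m+1}.\]

The kernel $R$ is the reproducing kernel of the functions in $\HH$ that vanish on the design. Choose a basis of $V$ that is orthonormal in $\HH$ and orthogonal in $L_2$. Then (\ref{eq:bern}) shows that $R\succeq cK_\alpha^{-1}(3k)^{-\alpha}P_V$. Hence
\[\tr(\Pi R)\ge\frac{c\,(2m+1)}{16K_\alpha(3k)^\alpha}.\]
Since $B_k\sim ck^{1-\alpha}/\{(\alpha-1)\pi^\alpha\}$, this and (\ref{eq:excess}) prove (\ref{eq:oned}).

For the covariance $e^{-\theta|s-t|}$, the classical computation gives an explicit constant. By the Markov property, a gap of length $\ell$ between neighboring design points contributes
\begin{equation}\label{eq:gap}
\psi(\ell)=\ell\coth(\theta\ell)-1/\theta\sim\theta\ell^2/3\qquad(\ell\to0)
\end{equation}
to $Q$. Adding the endpoints to the design only lowers $Q$, and $\psi$ is convex. So $Q\ge(k+1)\psi\{1/(k+1)\}\sim\theta/(3k)$. Since $B_k\sim2\theta/(\pi^2k)$, (\ref{eq:oned}) holds with the constant $\pi^2/6$.

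\subsection*{Several dimensions}
A sparse grid uses finitely many points of each component sequence, so we may assume that these sequences are dense. Apply the Gram--Schmidt process in $\HH_i$ to the functions $C_i(\cdot,\xi_{i,k})$, obtaining an orthonormal basis $(e_{i,k})_k$. Put $\delta_{i,k}=\|e_{i,k}\|^2$. Then $\sum_{l>k}\delta_{i,l}$ is the one-dimensional error of the design $\xi_{i,1},\ldots,\xi_{i,k}$.

Because $I$ is downward closed, the functions $C(\cdot,x)$ with $x\in\X$ span the same space as the products $\bigotimes_ie_{i,k_i}$ with $k\in I$. Hence
\begin{equation}\label{eq:sg}
Q(\X)=\sum_{k\notin I}\prod_{i=1}^d\delta_{i,k_i}.
\end{equation}
This is the integrated form of the variance formula of Plumlee (2014).

Fix $0<\gamma<\gamma_\alpha$. By (\ref{eq:oned}), there is a $k_0$ that does not depend on the component sequences, such that the numbers $\lambda_{i,l}'=\gamma\lambda_{i,l}1(l>k_0)$ satisfy
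\[\sum_{l>k}\delta_{i,l}\ge\sum_{l>k}\lambda_{i,l}'\qquad\text{for all }k\ge0\text{ and all }i.\]
When all indices but $k_i$ are fixed, the condition $k\notin I$ restricts $k_i$ to a set of the form $\{l:l>k\}$. So we may replace $\delta_{i,\cdot}$ by $\lambda'_{i,\cdot}$ in (\ref{eq:sg}), one coordinate at a time, without increasing the sum.

It follows that $Q_N^{\rm SG}$ is at least the sum of all but the $N$ largest products $\prod_i\lambda_{i,k_i}'$. Their counting function satisfies (\ref{eq:count}) with each $c_i$ replaced by $\gamma c_i$. So this sum is asymptotic to $\gamma^dB_N$. Letting $\gamma$ increase to $\gamma_\alpha$ completes the proof. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Bai, Z. and Zhou, W. (2008), ``Large sample covariance matrices without independence structures in columns,'' \emph{Statistica Sinica}, 18, 425--442.

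Bordelon, B., Canatar, A., and Pehlevan, C. (2020), ``Spectrum dependent learning curves in kernel regression and wide neural networks,'' \emph{Proceedings of ICML}.

Chen, Y., Epperly, E. N., Tropp, J. A., and Webber, R. J. (2025), ``Randomly pivoted Cholesky: Practical approximation of a kernel matrix with few entry evaluations,'' \emph{Communications on Pure and Applied Mathematics}, 78.

Cheng, C. and Montanari, A. (2024), ``Dimension free ridge regression,'' \emph{Annals of Statistics}, 52.

Dolbeault, M., Krieg, D., and Ullrich, M. (2023), ``A sharp upper bound for sampling numbers in $L_2$,'' \emph{Applied and Computational Harmonic Analysis}, 63, 113--134.

Hoeffding, W. (1963), ``Probability inequalities for sums of bounded random variables,'' \emph{Journal of the American Statistical Association}, 58, 13--30.

K\"a{\ss}emodel, B., Neumayer, S., and Ullrich, T. (2026), ``Sparse grids corrected by digital nets: optimal explicit sampling recovery of functions with bounded mixed derivative in $L_p$,'' arXiv:2612.04302.

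Krieg, D. and Ullrich, M. (2026), ``Approximation of functions: Optimal sampling and complexity,'' arXiv:2602.02066.

Le Gratiet, L. and Garnier, J. (2015), ``Asymptotic analysis of the learning curve for Gaussian process regression,'' \emph{Machine Learning}, 98, 407--433.

Marchenko, V. A. and Pastur, L. A. (1967), ``Distribution of eigenvalues for some sets of random matrices,'' \emph{Mathematics of the USSR-Sbornik}, 1, 457--483.

McKay, M. D., Beckman, R. J., and Conover, W. J. (1979), ``A comparison of three methods for selecting values of input variables in the analysis of output from a computer code,'' \emph{Technometrics}, 21, 239--245.

Micchelli, C. A. and Wahba, G. (1981), ``Design problems for optimal surface interpolation,'' in \emph{Approximation Theory and Applications}, Academic Press, 329--348.

Misiakiewicz, T. and Saeed, B. (2024), ``A non-asymptotic theory of kernel ridge regression: deterministic equivalents, test error, and GCV estimator,'' arXiv:2403.08938.

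M\"uller-Gronbach, T. (1998), ``Hyperbolic cross designs for approximation of random fields,'' \emph{Journal of Statistical Planning and Inference}, 66, 321--344.

Nordio, A., Chiasserini, C.-F., and Viterbo, E. (2008), ``Reconstruction of multidimensional signals from irregular noisy samples,'' \emph{IEEE Transactions on Signal Processing}, 56, 4274--4285.

Papageorgiou, A. and Wasilkowski, G. W. (1990), ``On the average complexity of multivariate problems,'' \emph{Journal of Complexity}, 6, 1--23.

Plumlee, M. (2014), ``Fast prediction of deterministic functions using sparse grid experimental designs,'' \emph{Journal of the American Statistical Association}, 109, 1581--1591.

Ritter, K. (2000), \emph{Average-Case Analysis of Numerical Problems}, Springer.

Ritter, K., Wasilkowski, G. W., and Wo\'zniakowski, H. (1995), ``Multivariate integration and approximation for random fields satisfying Sacks--Ylvisaker conditions,'' \emph{Annals of Applied Probability}, 5, 518--540.

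Sacks, J., Welch, W. J., Mitchell, T. J., and Wynn, H. P. (1989), ``Design and analysis of computer experiments,'' \emph{Statistical Science}, 4, 409--423.

Sollich, P. (1999), ``Learning curves for Gaussian processes,'' \emph{Advances in Neural Information Processing Systems}, 11, 344--350.

Sollich, P. and Halees, A. (2002), ``Learning curves for Gaussian process regression: Approximations and bounds,'' \emph{Neural Computation}, 14, 1393--1428.

Tomasini, U. M., Sclocchi, A., and Wyart, M. (2022), ``Failure and success of the spectral bias prediction for Laplace kernel ridge regression: the case of low-dimensional data,'' \emph{Proceedings of ICML}.

Widom, H. (1963), ``Asymptotic behavior of the eigenvalues of certain integral equations,'' \emph{Transactions of the American Mathematical Society}, 109, 278--295.

Wo\'zniakowski, H. (1992), ``Average case complexity of linear multivariate problems I, II,'' \emph{Journal of Complexity}, 8, 337--392.

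Yaskov, P. (2016), ``Necessary and sufficient conditions for the Marchenko--Pastur theorem,'' \emph{Electronic Communications in Probability}, 21.
\endgroup
\end{document}
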